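\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Rad}{Rad}

\title{On the return probability and the speed of the simple random walk\\ on slightly supercritical percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bond percolation with parameter $p=p_c+\eps$ on a unimodular transitive graph which satisfies the $L^2$ boundedness condition $p_c<p_{2\to2}$. For the simple random walk on an infinite cluster we show that the speed is of order $\eps^2$ and that the annealed return probability is of order $\eps^2\exp(-\Theta(\eps t^{1/3}))$ for all times $t\ge\eps^{-3}$. The constants do not depend on $\eps$. We also show that the anchored Cheeger constant is of order $\eps^2$, which removes the logarithm from a bound of Hutchcroft [Probab.\ Theory Relat.\ Fields \textbf{188}, 549--582 (2024)].
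\end{abstract}

\section{Introduction and result}

Infinite percolation clusters of nonamenable graphs are expected to resemble supercritical Galton--Watson trees, although their branches are not independent. For a fixed supercritical parameter this picture has largely been confirmed \cite{BLS,HH}. Much less is known about the way in which it degenerates as the parameter decreases to its critical value.

Let $G$ be an infinite, connected, transitive graph of finite degree $D$ with a root $o$. Under the measure $\PP$, the edges of $G$ are open independently with probability $p$. We write $K$ for the open cluster of $o$, viewed as a graph, $d$ for its graph distance and $\deg$ for its vertex degrees. We set $\theta:=\PP[|K|=\infty]$ and $\PP_\infty:=\PP[\,\cdot\mid |K|=\infty]$. The \emph{$L^2$ boundedness condition} \cite{H0} requires that $p_c<p_{2\to2}$. Here $p_c$ is the critical probability, and $p_{2\to2}$ is the supremum of all $p$ for which the matrix $T(x,y):=\PP[x\leftrightarrow y]$ is bounded on $\ell^2(G)$. We are interested in
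\[
 p=p_c+\eps\qquad\text{for small }\eps>0 .
\]

Let $P_x$ be the law of the simple random walk $(X_t)_{t\in\N_0}$ on the cluster of $x$, started at $x$. We consider the annealed return probability and the speed,
\begin{equation}
 R_t:=\EE_\infty P_o[X_{2t}=o],\qquad v:=\lim_{t\to\infty}\frac{d(o,X_t)}{t}.
\end{equation}
If $G$ is unimodular, for example a Cayley graph, then $v$ exists almost surely on $\{|K|=\infty\}$ and is deterministic, see \cite[Sect.~4]{BLS} and \cite{LS}. Both quantities are related to the anchored Cheeger constant
\[
 \Phi^*(K):=\lim_{n\to\infty}\inf\Big\{\frac{|\partial S|}{\sum_{x\in S}\deg(x)}:\ o\in S\subset K\text{ connected},\ n\le|S|<\infty\Big\},
\]
where $\partial S$ is the set of open edges leaving $S$. Table~\ref{tab} lists what is known.

\begin{table}[h]
\centering
\begin{tabular}{lll}
(a) & $v>0$ & \cite{BLS}\\[.4ex]
(b) & $c\eps^2/\log(1/\eps)\le\Phi^*(K)\le C\eps^2$ & \cite[Thm.~1.8]{H2}\\[.4ex]
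(c) & $\limsup_{t\to\infty} t^{-1/3}\log P_o[X_{2t}=o]\le-c\eps^4/\log^2(1/\eps)$ & (b) and \cite[Thm.~1.3]{V}\\[.4ex]
(d) & $c\eps^2\le v\le C\eps^2$ if $G$ is a regular tree & from \cite{LPP}
\end{tabular}
\caption{Known bounds for unimodular $G$ with $p_c<p_{2\to2}$ and small $\eps$. They hold $\PP_\infty$-almost surely, and $c,C>0$ depend only on $G$.}
\label{tab}
\end{table}

\begin{remark}
\begin{enumerate}[(i)]
\item The condition $p_c<p_{2\to2}$ forces $G$ to be nonamenable. It holds, among others, for nonamenable hyperbolic graphs and for some Cayley graph of every finitely generated nonamenable group, see the references in \cite{H1}. The recent preprint \cite{OAI} proves it for all nonamenable quasi-transitive graphs. Granted that result, our theorems apply to every nonamenable Cayley graph.
\item Hutchcroft determined the near-critical behaviour of finite clusters in \cite{H1} and the growth of infinite clusters in \cite{H2}. He expects the logarithm in (b) to be unnecessary. He also announces in \cite{H2} a sequel on isoperimetric profiles and random walks, which to our knowledge has not appeared.
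\item For fixed $p$, anchored expansion was proved in \cite{HH} and extended to all transitive graphs in \cite{DLRSV}. These works do not determine the dependence on $\eps$. The Euclidean counterpart of our problem, where the walk is diffusive, is the subject of \cite{GHL}.
\end{enumerate}
\end{remark}

In this paper we find the order of $R_t$, $v$ and $\Phi^*$. Our starting point is the treatment of Galton--Watson trees by M\"uller and Stern \cite{MS}, see also \cite{HMT}. They use Vir\'ag's decomposition \cite{V} of a graph into $q$-islands, which trap the walk, and $q$-oceans, on which a Cheeger inequality holds. They let $q$ decrease like $t^{-1/3}$, and they obtain an annealed bound by showing that large islands near the root are exponentially unlikely.

Applied to edge boundaries, this method loses a power of $\eps$. An expansion constant $\eps^2$ gives a spectral gap $\eps^4$ on the oceans, whereas the correct order is $\eps^3$. We therefore cover the cluster by cells with radius of order $1/\eps$, and we define islands by counting the \emph{cells} which a set cuts. In these units the cluster has anchored expansion of order one, with exponential tails uniformly in $\eps$. This is Proposition~\ref{prop:main}, our main technical result. It leads to

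\begin{theorem}\label{thm:return}
Let $G$ be unimodular with $p_c<p_{2\to2}$. There are constants $\eps_0,c,C>0$, depending only on $G$, such that for all $\eps\in\,]0,\eps_0]$ and all integers $t\ge\eps^{-3}$
\begin{equation}
 c\,\eps^2\exp\big(-C\eps t^{1/3}\big)\le R_t\le C\eps^2\exp\big(-c\,\eps t^{1/3}\big).
\end{equation}
\end{theorem}

The same islands, at a level $q$ which does not depend on time, control the speed.

\begin{theorem}\label{thm:speed}
Let $G$ be unimodular with $p_c<p_{2\to2}$. There are constants $\eps_0,c,C>0$, depending only on $G$, such that $c\eps^2\le v\le C\eps^2$ for all $\eps\in\,]0,\eps_0]$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:proofs}. The next one is obtained along the way in Section~\ref{sec:bad} and does not need unimodularity.

\begin{theorem}\label{thm:cheeger}
Let $p_c<p_{2\to2}$. There are constants $\eps_0,c,C>0$, depending only on $G$, such that $c\eps^2\le\Phi^*(K)\le C\eps^2$ holds $\PP_\infty$-almost surely for all $\eps\in\,]0,\eps_0]$.
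\end{theorem}

\begin{remark}
At time $t=\eps^{-3}$, Theorem~\ref{thm:return} gives the order $t^{-2/3}$, in agreement with the exponent for critical mean-field percolation \cite{KN}. Theorem~\ref{thm:speed} also holds for the speed in the metric of $G$, see Remark~\ref{rem:ext}.
\end{remark}

The annealed bound improves the quenched bound (c). We do not prove a matching quenched lower bound.

\begin{corollary}
In the situation of Theorem~\ref{thm:return} we have, $\PP_\infty$-almost surely,
\[
 \limsup_{t\to\infty}t^{-1/3}\log P_o[X_{2t}=o]\le-c\eps/2 .
\]
\end{corollary}

\begin{proof}
By Markov's inequality, the $\PP_\infty$-probabilities of the events $\{P_o[X_{2t}=o]>\exp(-c\eps t^{1/3}/2)\}$ are summable in $t$. Now apply the Borel--Cantelli lemma.
\end{proof}

From here on we work under

\begin{assumption}
The graph $G$ satisfies $p_c<p_{2\to2}$, and $0<\eps\le\eps_0$ with $p_c+\eps_0<p_{2\to2}$.
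\end{assumption}

We will decrease $\eps_0$ finitely many times. Constants are positive and depend only on $G$, unless stated otherwise. Those called $c$ or $C$ may change from line to line. We indicate where unimodularity is needed.

\section{Anchored expansion and events of bad clusters}\label{sec:bad}

Let $B(\ell):=\{x\in K:d(o,x)\le\ell\}$ and $\Rad K:=\sup_{x\in K}d(o,x)$. A \emph{ray} is an infinite self-avoiding open path. We will use the following estimates for $n,\ell\in\N$:
\begin{gather}
 1\le\|T\|\le C,\qquad c\eps\le\theta\le C\eps,\label{F1}\\
 \PP[n\le|K|<\infty]\le Cn^{-1/2}e^{-c_1\eps^2n},\label{F2}\\
 c\,\ell^{-1}e^{-C\eps\ell}\le\PP[\ell\le\Rad K<\infty]\le C\ell^{-1}e^{-c\eps\ell},\label{F3}\\
 \EE|B(\ell)|\le C\ell e^{C\eps\ell}.\label{F4}
\end{gather}
For the bounds on $\theta$ see \cite{DT} and \cite[Lemma~2.1]{H1}. The estimates \eqref{F2} and \eqref{F3} are \cite[Thms.~1.1 and~1.2]{H1}, and \eqref{F4} follows from \cite[Thm.~1.2]{H2}. For the BK inequality, Menger's theorem and the mass-transport principle we refer to \cite{LP}.

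Let $\mathsf S_\ell(x,y)$ be the probability that $x$ and $y$ are joined by an open self-avoiding path with at least $\ell$ edges. Let $\alpha_r$ be the probability that an open self-avoiding path with $r$ edges starts at $o$. The first bound below is a variant of \cite[Prop.~3.2]{H0}.

\begin{lemma}\label{lem:long}
We have $\|\mathsf S_\ell\|\le Ce^{-c\ell}$ for $\ell\in\N_0$, and $\alpha_r\le C/r$ for $1\le r\le1/\eps$.
\end{lemma}

\begin{proof}
Any $n$ of the first $\ell$ vertices of a path from $x$ to $y$ split it into $n+1$ edge-disjoint connections. The BK inequality gives $\binom{\ell}{n}\mathsf S_\ell\le T^{n+1}$ entrywise. We multiply by $s^n$ with $s:=1/(2\|T\|)$ and sum over $n$. This yields $(1+s)^\ell\|\mathsf S_\ell\|\le2\|T\|$.

Let $\gamma>0$. If a path with $r$ edges starts at $o$, then either $\Rad K\ge\gamma r$, or the path ends at one of the at most $D^{\gamma r+1}$ vertices within $G$-distance $\gamma r$ of $o$. Hence $\alpha_r\le\theta+C/(\gamma r)+CD^{\gamma r+1}e^{-cr}$ by \eqref{F3}, and we choose $\gamma$ small.
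\end{proof}

\begin{remark}\label{rem:ext}
By the last argument and the Borel--Cantelli lemma, almost surely all but finitely many $x\in K$ have $G$-distance at least $c\,d(o,x)$ from $o$.
\end{remark}

We next compare sets with small boundary to finite clusters by closing their boundary edges, an idea due to Pete \cite[Appendix]{CP}. It suffices to consider the following sets, which also appear in \cite{DLRSV} under the name of boundary-minimisers.

\begin{definition}
Let $|K|=\infty$. A finite connected set $W\subset K$ containing $o$ is \emph{tight} if $|\partial W'|>|\partial W|$ for every finite set $W'$ with $W\subsetneq W'\subset K$. We identify $W$ with the subgraph of $K$ which it induces.
\end{definition}

Let $S\ni o$ be finite and connected. The finite supersets of $S$ with the smallest boundary are connected. Their volume is almost surely bounded, because $\Phi^*(K)>0$ by Table~\ref{tab}(b). A maximal one is tight, and we call it the \emph{hull} of $S$.

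The point of the next lemma is that a tight set costs two factors $\theta$, rather than one, for each boundary edge which can be placed freely.

\begin{lemma}\label{lem:tight}
There is a constant $c_2$ such that for all $z\in\,]0,1]$ and all functions $F\ge0$ on the finite connected subgraphs of $G$
\[
 \EE\sum_{W\text{ tight}}z^{|\partial W|}F(W)\le c_2\eps^2\,\EE\big[\,|K|\,F(K)\,e^{c_2z\eps^2|K|};\,|K|<\infty\big].
\]
\end{lemma}

\begin{proof}
Let $W$ be tight and let $H$ be a component of $K\setminus W$. Suppose that $m$ edges of $\partial W$ lead to $H$, and let $x_1,\dots,x_m$ be their endpoints in $H$, listed with multiplicity. If a finite set $U\subset H$ contains all $x_i$, then $|\partial(W\cup U)|>|\partial W|$, so at least $m+1$ edges of $H$ leave $U$. By Menger's theorem, $H$ contains $m+1$ edge-disjoint rays starting in $\{x_1,\dots,x_m\}$.

We join the $x_i$ in pairs by paths in $H$ of minimal total length, leaving one of them single if $m$ is odd. These paths are edge-disjoint, since two paths with a common edge could be replaced by a shorter pairing. We regard the single vertex as a path of length zero. There are $\lceil m/2\rceil$ paths, and we keep $2\lceil m/2\rceil\le m+1$ of the rays. From each ray we remove the part before its last visit to the paths.

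Doing this for all $H$, we split $\partial W$ into $a\ge1$ groups of one or two edges. Each group carries a path, and altogether $2a$ rays start on these paths. All paths and rays are edge-disjoint and avoid $W$.

Now fix a finite connected subgraph $\Gamma\ni o$ with $n$ vertices, and a set $\Pi$ of edges of $G$ leaving $\Gamma$. The probability that the vertex set of $\Gamma$ induces the open subgraph $\Gamma$ and has open boundary $\Pi$ equals $\PP[K=\Gamma]\,(p/(1-p))^{|\Pi|}$. This event is independent of the edges off $\Gamma$. For $x\notin\Gamma$, let $u(x)$ be the number of $G$-neighbours of $x$ in $\Gamma$, and let $u:=0$ on $\Gamma$.

We apply the BK inequality, cutting each path at the starting points of its rays, and sum over the edges of each group. A group with $s$ rays contributes at most $\theta^s\langle u,T^{s+1}u\rangle$ if it is a pair, and at most $\theta^s\|u\|_1$ otherwise. Both are bounded by $D^2\|T\|\,n\,(\theta\|T\|)^s$. There are at most $8^a$ ways to distribute the rays among the groups, and every family of groups is counted in $a!$ orders. Since $a\le|\Pi|\le2a$, we obtain from \eqref{F1}
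\[
 \sum_\Pi z^{|\Pi|}\,\PP[\Gamma\text{ is tight with boundary }\Pi]\le\PP[K=\Gamma]\sum_{a\ge1}\frac{(c_2z\eps^2n)^a}{a!}.
\]
It remains to use $e^s-1\le se^s$, multiply by $F(\Gamma)$ and sum over $\Gamma$.
\end{proof}

For a connected graph $\Gamma$ and $r\in\N$, let $N_r(\Gamma)$ be the largest number of vertices whose pairwise distances in $\Gamma$ exceed $6r$. For $\Gamma=B(\ell)$ we measure these distances in $K$. The next lemma says that each such vertex requires a volume of order $r^2$. It is modelled on the bounds for skinny clusters in \cite{H1}, which go back to \cite{KN}.

\begin{lemma}\label{lem:pack}
There is a constant $c_3$ such that for all integers $1\le r\le1/\eps$ and $\ell\ge r$
\[
 \EE\big[\exp\big(N_r(B(\ell))-c_3|B(\ell)|/r^2\big);\,\Rad K\ge r\big]\le C/r .
\]
By Fatou's lemma, the same bound holds with $K$ in place of $B(\ell)$ if we restrict to $|K|<\infty$.
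\end{lemma}

\begin{proof}
Let $\Sigma_i:=\{x:d(o,x)=i\}$. Let $Y_i$ be the maximal number of vertex-disjoint open paths with $r$ edges from $\Sigma_i$ to $\Sigma_{i+r}$. Among $N_r(B(\ell))$ vertices at pairwise distances above $6r$, at most one lies in $B(3r)$. For each of the others take the last $2r$ edges of a geodesic from $o$. These pieces are disjoint, and each contributes to $Y_i$ for at least $r$ values $i\in I:=\{r,\dots,\ell-r\}$. Thus
\begin{equation}\label{eq:sumY}
 N_r(B(\ell))-1\le\frac1r\sum_{i\in I}Y_i .
\end{equation}

Let $\mathcal F_i$ be generated by the edges touching $B(i-1)$ and their states. Then $\Sigma_i$ is $\mathcal F_i$-measurable and $Y_i$ is $\mathcal F_{i+r}$-measurable. The paths counted by $Y_i$ use no edge revealed by $\mathcal F_i$. The BK inequality and Lemma~\ref{lem:long} give
\[
 \EE[e^{Y_i}\mid\mathcal F_i]\le\sum_{n\ge0}\binom{|\Sigma_i|}{n}(e\alpha_r)^n\le\exp(c_3|\Sigma_i|/r).
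\]
Let $I'\subset I$ be a residue class modulo $r$. Since $\{\Rad K\ge r\}\in\mathcal F_r$, successive conditioning yields
\[
 \EE\Big[\exp\sum_{i\in I'}\big(Y_i-c_3|\Sigma_i|/r\big);\,\Rad K\ge r\Big]\le\PP[\Rad K\ge r]\le\alpha_r .
\]
We average over the $r$ classes and conclude with Jensen's inequality and \eqref{eq:sumY}.
\end{proof}

We can now exclude the first event of bad clusters.

\begin{lemma}\label{lem:E}
There is a constant $c_4$ with the following property. For real $k\ge1$ and integers $1\le r\le1/\eps$, let $E_{k,r}$ be the event that some tight set $W$ violates one of the inequalities
\begin{equation}\label{eq:good}
 \eps^2|W|\le c_4(|\partial W|+k),\qquad N_r(W)\le c_4|W|/r^2+k .
\end{equation}
Then $\PP[E_{k,r}]\le C\eps e^{-k}$.
\end{lemma}

\begin{proof}
First apply Lemma~\ref{lem:tight} with $z=\min\{1,c_1/(4c_2)\}$ and $F(\Gamma)=e^{c_1\eps^2|\Gamma|/4}$. By \eqref{F2} and summation by parts, the right-hand side is at most
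\[
 C\eps^2\sum_{n\in\N}n^{-1/2}(1+\eps^2n)\,e^{-c_1\eps^2n/2}\le C\eps .
\]
By Markov's inequality, $c_1\eps^2|W|/4\le|\partial W|\log(1/z)+k$ holds for all tight $W$, except with probability $C\eps e^{-k}$.

Next take $z=1$ and $F(\Gamma)=\exp\big(N_r(\Gamma)-(c_2+c_3+1)|\Gamma|/r^2\big)$. As $\eps\le1/r$, the right-hand side in Lemma~\ref{lem:tight} is at most
\[
 c_2\eps^2\,\EE\big[\,|K|e^{-|K|/r^2}\exp\big(N_r(K)-c_3|K|/r^2\big);\,|K|<\infty\big].
\]
On $\{\Rad K<r\}$ we have $N_r(K)=1$, so this event contributes at most $e\,\EE|B(r)|\le Cr$ to the expectation. The complement contributes at most $Cr$ by Lemma~\ref{lem:pack} and $|K|e^{-|K|/r^2}\le r^2$. Since $\eps^2r\le\eps$, Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cheeger}]
Almost surely, $E_{k,1}$ fails for some $k$. Then every finite connected set $S\ni o$, with hull $W$, satisfies $\eps^2|S|\le\eps^2|W|\le c_4(|\partial S|+k)$. Hence $\Phi^*(K)\ge\eps^2/(c_4D)$. The upper bound is Table~\ref{tab}(b).
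\end{proof}

The second bad event describes clusters in which many long paths branch off within a few small regions. We use the two length scales
\[
 L:=\lfloor1/\eps\rfloor,\qquad\rho:=\lfloor\delta/\eps\rfloor,
\]
where $\delta\in\,]0,1[$ will be fixed in the proof of Proposition~\ref{prop:main}.

Consider a finite open tree rooted at $o$ with $n$ leaves other than $o$. Cutting it at $o$ and at its branching vertices gives $n$ \emph{leaf segments} and at most $n-1$ \emph{inner segments}. Given $\Lambda\in\N$, we call the tree an \emph{$(n,\Lambda)$-fan} if
\begin{itemize}
\item every leaf segment has at least $L$ edges, and
\item every inner segment has at most $14\rho$ edges, apart from at most $n/4$ exceptional ones whose total length is at most $\Lambda nL$.
\end{itemize}

\begin{lemma}\label{lem:fan}
For every $\Lambda$ there is $\delta\in\,]0,1[$ such that for $\eps\le\delta$ and $n\ge8$ an $(n,\Lambda)$-fan exists with probability at most $\eps e^{-n}$.
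\end{lemma}

\begin{proof}
The segments form a rooted plane tree with at most $2n$ vertices, which leaves at most $16^n$ shapes. There are at most $2^n$ choices of the exceptional segments. We round their lengths up to multiples $\ell_iL$ of $L$. Then $\sum_i\ell_i\le(\Lambda+1)n$, which leaves at most $2^{(\Lambda+1)n}$ choices.

Given these data, we apply the BK inequality and sum over the positions of the branching vertices, proceeding from the leaves to the root. A leaf segment contributes $\alpha_L\le C\eps$. By \eqref{F4}, an exceptional segment contributes $\EE|B(\ell_iL)|\le\eps^{-1}e^{C\ell_i}$, and any other inner segment contributes $\EE|B(14\rho)|\le C\delta/\eps$. Suppose there are $s'$ inner segments of the first kind and $s$ of the second. Since $s+s'\le n-1$ and $\eps\le\delta$, we have
\[
 \eps^{n-s-s'}\delta^s\le\eps\,\delta^{n-1-s'}\le\eps\,\delta^{n/2}.
\]
So the probability is at most $\eps(C_\Lambda\delta^{1/2})^n$, where $C_\Lambda$ depends only on $G$ and $\Lambda$.
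\end{proof}

To construct the cells in an equivariant way, we give the vertices of $G$ independent uniform labels in $[0,1]$, which we include in $\PP$. In each infinite cluster we declare a vertex to be a \emph{centre} if there is no centre with a smaller label within distance $6\rho$. This recursion is well defined, because almost surely there is no infinite sequence of vertices with decreasing labels and steps of length at most $6\rho$. The set $Z$ of centres in $K$ has pairwise distances above $6\rho$, and every vertex is within distance $6\rho$ of it. We assign each vertex to its nearest centre, breaking ties by the smallest label.

\begin{definition}
\begin{enumerate}[(i)]
\item The \emph{cell} $Q_z$ of $z\in Z$ is the graph formed by the edges of $K$ with an endpoint assigned to $z$.
\item A cell is \emph{cut} by a finite set $S\subset K$ if it has vertices both in $S$ and outside $S$. We write $b(S)$ for the number of cells cut by $S$, and $S^+$ for the set of vertices of the cells which meet $S$.
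\item The \emph{mass} of $S$ is $m(S):=\sum_{x\in S}m(x)$, where $m(x):=\eps^2+1_Z(x)$.
\item The set $S$ is \emph{linked} if for every partition of $S$ into two non-empty parts some cell meets both parts.
\end{enumerate}
\end{definition}

A geodesic from a vertex to its centre $z$ consists of vertices assigned to $z$. Hence $Q_z$ is connected, with radius at most $6\rho+1$ around $z$ and diameter at most $14\rho$. Every edge belongs to one or two cells and every vertex to at most $D+1$ cells. Moreover, $b(S)\ge1$ if $S\neq\emptyset$, and $S^+$ is connected if $S$ is linked.

\begin{proposition}\label{prop:main}
There are constants $\delta$ and $c_5$ such that for all $k\ge1$
\[
 \PP_\infty\big[\,m(S)>c_5\,(b(S)+k)\text{ for some finite linked set }S\ni o\,\big]\le Ce^{-k}.
\]
\end{proposition}

\begin{proof}
Suppose that $|K|=\infty$ and that neither $E_{k,L}$ nor $E_{k,\rho}$ occurs. Let $S\ni o$ be finite and linked, and let $W$ be the hull of $S^+$. We set $j:=b(S)\ge1$ and $J:=|\partial W|$.

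\medskip\noindent
\emph{Claim.} There is $\Lambda$, independent of $\delta$, such that $J>16D(j+k)$ implies the existence of an $(n,\Lambda)$-fan for some $n\ge8k$.

\medskip
Assume the claim and choose $\delta$ by Lemma~\ref{lem:fan}. Outside an event of $\PP$-probability at most $C\eps e^{-k}$, every $S$ then satisfies $J\le16D(j+k)$, and \eqref{eq:good} gives
\[
 m(S)\le\eps^2|W|+N_\rho(W)\le C(J+k)\le c_5(j+k).
\]
Dividing by $\theta\ge c\eps$ proves the proposition. We establish the claim in four steps, with constants that do not depend on $\delta$.

\emph{Step 1: arms.} Let $z_1,\dots,z_j\in W$ be the centres of the cells cut by $S$. Let $\mathcal B$ be the set of vertices within distance $6\rho+1$ of one of them. A breadth-first search from $\{z_1,\dots,z_j\}$ gives a spanning forest of $\mathcal B$ with components $F_i\ni z_i$ of diameter at most $14\rho$.

Suppose a vertex set $U$ meets all rays starting in $S^+$. Then $U$, together with the vertices reachable from $S^+$ without touching $U$, is a finite superset of $S^+$ with at most $D|U|$ boundary edges. Hence $|U|\ge J/D$, and by Menger's theorem at least $J/D$ vertex-disjoint rays start in $S^+$.

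The last vertex of such a ray in $S^+$ is not in $S$, because $S^+$ contains all neighbours of $S$. It therefore lies in a cut cell, so the ray visits $\mathcal B$. The $L$ edges which follow its last visit to $\mathcal B$ form its \emph{arm}. Let $U_i$ be $F_i$ together with the arms starting in $F_i$. The $U_i$ are vertex-disjoint trees.

\emph{Step 2: a short connection to the root.} Choose a maximal subset of $W$ which contains $o$ and has pairwise distances in $W$ above $6L$. Since $W$ is connected, its points can be interconnected by at most $N_L(W)$ paths of length at most $13L$. Each $z_i$ is within distance $6L$ of one of them. By \eqref{eq:good}, we obtain a connected open graph $Y_0$ containing $o,z_1,\dots,z_j$ with at most $CL(J+j+k)$ edges.

In $Y_0\cup\bigcup_iU_i$ we contract each $U_i$ to a point. We then take a minimal tree containing these $j$ points and the image of $o$, and call its edge set $E_0$. All leaves of this tree are among the at most $j+1$ prescribed vertices, so the degrees of these vertices sum to at most $2j$. Hence at most $2j+1\le3j$ arms contain $o$ or an endpoint of an edge in $E_0$. We \emph{discard} these arms. The number $n$ of retained arms satisfies
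\begin{equation}\label{eq:n}
 n\ge J/D-3j\ge J/(2D)\ge8(j+k).
\end{equation}

\emph{Step 3: the tree.} The graph $\mathcal U:=E_0\cup\bigcup_iU_i$ is a tree, which we root at $o$. Let $Y$ be its minimal subtree containing $o$ and the far ends of the retained arms. Each leaf segment of $Y$ contains a retained arm, so it has at least $L$ edges. An inner segment which is contained in some $F_i$ has at most $14\rho$ edges. We declare all other inner segments exceptional.

\emph{Step 4: the exceptional segments.} At most one edge of $\mathcal U$ enters a given $F_i$ from the side of the root. Consider an exceptional segment, and let $y$ be its end further from $o$. If $y\in F_i$, then the segment contains the edge entering $F_i$. This accounts for at most $j$ segments.

If $y\notin\mathcal B$, then each of the at least two branches of $Y$ below $y$ contains a whole retained arm. The corresponding branch of $\mathcal U$ contains the tree $F_i$ in which this arm starts. So $y$ has at least two children in the subtree of $\mathcal U$ spanned by $o,z_1,\dots,z_j$. There are at most $j-1$ such vertices. Altogether there are at most $2j\le n/4$ exceptional segments.

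Their edges belong to $E_0$, to discarded arms or to the $F_i$. An exceptional segment meets $F_i$ only if it starts in $F_i$ or contains the edge entering $F_i$. There are at most $3j$ such incidences, and each accounts for at most $14\rho\le14L$ edges. By \eqref{eq:n}, the total length of the exceptional segments is at most
\[
 CL(J+j+k)+3jL+42jL\le\Lambda nL
\]
for a constant $\Lambda$. Thus $Y$ is an $(n,\Lambda)$-fan.
\end{proof}

From now on $\delta$ is fixed as in Proposition~\ref{prop:main}.

\section{Spectral estimates on the oceans}

We adapt the notions of \cite[Sect.~3]{V} and \cite{MS}, replacing volume by mass and boundary edges by cut cells. Throughout this section, $|K|=\infty$ and $q\in\,]0,1]$.

\begin{definition}
The \emph{$q$-isolation} of a finite set $S\subset K$ is $\Delta_qS:=q\,m(S)-b(S)$. The set $S$ is a \emph{$q$-core} if $\Delta_qS>\Delta_qS'$ for all $S'\subsetneq S$. The union $A_q$ of all $q$-cores forms the \emph{$q$-islands}, and $K\setminus A_q$ forms the \emph{$q$-oceans}.
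\end{definition}

The deterministic properties of these sets are collected in the appendix. We first show that the root is rarely close to an island.

\begin{lemma}\label{lem:island}
We have $\PP_\infty[\text{some cell containing $o$ meets }A_q]\le Ce^{-c/q}$.
\end{lemma}

\begin{proof}
We may assume that $k:=1/(2c_5q)-D-1\ge1$, since otherwise the bound is trivial. By Lemma~\ref{lem:app}(ii), on the event in question some cell containing $o$ meets a finite linked set $U$ with $q\,m(U)>b(U)\ge1$. The set $S:=U\cup\{o\}$ is linked, and $b(S)\le q\,m(U)+D+1$. As $c_5q\le1/2$, we get
\[
 m(S)-c_5b(S)\ge m(U)/2-c_5(D+1)>c_5k .
\]
Now apply Proposition~\ref{prop:main}.
\end{proof}

Let $\mathbf P$ be the Markov operator of the walk. It is self-adjoint on $\ell^2(K,\deg)$, and its Dirichlet form is
\[
 \cE(f):=\langle f,(1-\mathbf P)f\rangle=\sum_{\{x,y\}\text{ edge of }K}(f(x)-f(y))^2 .
\]
The next lemma is a Cheeger inequality on the oceans. Since $m\ge\eps^2$, it provides a gap of order $\eps^3q^2$. Note that $f$ need not vanish on the islands.

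\begin{lemma}\label{lem:hardy}
For all $f\in\ell^2(K,\deg)$ we have
\[
 \sum_{x\notin A_q}m(x)f(x)^2\le C\eps^{-1}q^{-2}\,\cE(f).
\]
\end{lemma}

\begin{proof}
By density, we may assume that $f$ has finite support. Denote the left-hand side by $a^2$. Let $\omega_z:=\max_{Q_z}f-\min_{Q_z}f$ and $w^2:=\sum_z\omega_z^2$. The Cauchy--Schwarz inequality along a path in each cell gives $w^2\le28\rho\,\cE(f)$.

Let $Z'$ be the set of centres whose cells are disjoint from $A_q$. We apply Lemma~\ref{lem:app}(iii) to the sets $\{f^2>s\}$ and integrate over $s>0$. This gives
\[
 qa^2\le\sum_{z\in Z'}\Big(\max_{Q_z}f^2-\min_{Q_z}f^2\Big)\le2\sum_{z\in Z'}\omega_z\big(|f(z)|+\omega_z\big)\le2aw+2w^2,
\]
where we used that $z\notin A_q$ and $m(z)\ge1$ for $z\in Z'$. Since $q\le1$, it follows that $a\le3w/q$.
\end{proof}

Let $\mu$ be the spectral measure of $\mathbf P$ at the root, so that $P_o[X_t=o]=\int u^t\,\mu(\mathrm du)$. We set
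\[
 g:=\sum_{t\in\N_0}P_o[X_t=o]=\int\frac{\mu(\mathrm du)}{1-u}.
\]

\begin{lemma}\label{lem:green}
We have $\EE_\infty[g^2]\le C\eps^{-2}$.
\end{lemma}

\begin{proof}
By Dirichlet's principle, $g/\deg(o)$ is the supremum of $f(o)^2/\cE(f)$ over finitely supported $f\ne0$. Let $z$ be the centre to which $o$ is assigned. If $z\notin A_q$, Lemma~\ref{lem:hardy} gives
\[
 f(o)^2\le2f(z)^2+12\rho\,\cE(f)\le C\eps^{-1}q^{-2}\cE(f).
\]
Hence $\PP_\infty[\eps g>Cq^{-2}]\le Ce^{-c/q}$ for all $q\in\,]0,1]$ by Lemma~\ref{lem:island}.
\end{proof}

Spectrum close to $1$ has to live on the islands. In the unimodular case, a trace argument in the spirit of \cite[Sect.~5]{AL} turns this into an annealed bound.

\begin{lemma}\label{lem:spec}
Let $G$ be unimodular. There is a constant $c_6\le1$ such that for $\lambda:=c_6\eps^3q^2$
\[
 \EE_\infty\,\mu([1-\lambda,1])\le C\eps^2e^{-c/q}.
\]
\end{lemma}

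\begin{proof}
Let $\Pi$ be the spectral projection of $\mathbf P$ for $[1-\lambda,1]$. With $e_x:=\deg(x)^{-1/2}1_{\{x\}}$ we set $\nu(x,y):=\langle e_x,\Pi e_y\rangle^2=\nu(y,x)$. The function $f:=\Pi e_o$ satisfies
\[
 \deg(y)f(y)^2=\nu(o,y),\qquad\|f\|^2=\mu([1-\lambda,1]),\qquad\cE(f)\le\lambda\|f\|^2 .
\]
If $c_6$ is small, Lemma~\ref{lem:hardy} gives $\sum_{y\notin A_q}\nu(o,y)\le\|f\|^2/2$. Therefore $\mu([1-\lambda,1])\le2\sum_{y\in A_q}\nu(o,y)$. The islands are defined equivariantly in all infinite clusters, so the mass-transport principle yields
\[
 \EE_\infty\,\mu([1-\lambda,1])\le2\,\EE_\infty\big[\mu([1-\lambda,1]);\,o\in A_q\big]\le2\lambda\,\EE_\infty[g;\,o\in A_q].
\]
The claim follows from the Cauchy--Schwarz inequality and Lemmas~\ref{lem:island} and~\ref{lem:green}.
\end{proof}

\section{Proof of Theorems~\ref{thm:return} and~\ref{thm:speed}}\label{sec:proofs}

In this section $G$ is unimodular.

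\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:return}]
For $t\ge\eps^{-3}$ we choose the time-dependent level
\[
 q:=\frac{1}{\eps t^{1/3}}\le1 .
\]
Then $\lambda$ from Lemma~\ref{lem:spec} satisfies $\lambda t=c_6\eps t^{1/3}$. Since $\int u^{2t-1}\mu(\mathrm du)\ge0$, we have
\begin{align*}
 P_o[X_{2t}=o]&\le\int|u|^{2t-1}\mu(\mathrm du)\le2\int_{[0,1]}u^{2t-1}\mu(\mathrm du)\\
 &\le2\mu([1-\lambda,1])+2g\sup_{s\ge\lambda}se^{-st}\le2\mu([1-\lambda,1])+\frac{4g}{t}\,e^{-\lambda t/2}.
\end{align*}
We take expectations and use Lemmas~\ref{lem:green} and~\ref{lem:spec} together with $1/(\eps t)\le\eps^2$.
\end{proof}

For the lower bound we find finite clusters with a small spectral gap and attach them to infinity by one edge. A \emph{bridge} is an open edge whose removal splits its cluster into two components, called its \emph{sides}.

\begin{lemma}\label{lem:bridges}
There is $\beta\in\,]0,1]$ such that for all $\ell\in\N$, with probability at least $1-Ce^{-c\ell}$, every $x$ with $d(o,x)=\ell$ is separated from $o$ by at least $\beta\ell$ bridges.
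\end{lemma}

\begin{proof}
Suppose that exactly $h$ bridges separate $x$ from $o$. They cut a geodesic into pieces of lengths $\ell_0,\dots,\ell_h\ge0$ with sum $\ell-h$. By Menger's theorem, the endpoints of the $i$-th piece are joined by two edge-disjoint open paths, each of length at least $\ell_i$. Paths belonging to different pieces are separated by bridges and hence disjoint. Lemma~\ref{lem:long} gives $\sum_y\mathsf S_{\ell_i}(o,y)^2\le Ce^{-c\ell_i}$. By the BK inequality, the expected number of such $x$ is at most $\binom{\ell}{h}C^{h+1}e^{-c(\ell-h)}$. For small $\beta$, the sum over $h<\beta\ell$ is exponentially small in $\ell$.
\end{proof}

Let $k\ge1$ and let $c_7\geq 1$ be a constant. We call a finite connected graph $\Gamma$ a \emph{$k$-trap} if
\begin{enumerate}[(T1)]
\item $k\eps^{-2}/c_7\le|\Gamma|\le c_7k\eps^{-2}$, and $\Gamma$ has diameter at most $c_7k/\eps$;
\item for every $w\in\Gamma$ there is a function $f\ne0$ on $\Gamma$ with $f(w)=0$ whose Dirichlet form on $\Gamma$ is at most $c_7\eps^3k^{-2}\sum_xf(x)^2$.
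\end{enumerate}

\begin{lemma}\label{lem:trap}
If $c_7$ is large enough, then $\PP[K\text{ is a $k$-trap}]\ge\eps e^{-Ck}$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Let $\ell:=\lceil k/\eps\rceil$ and $\ell':=\lfloor\beta\ell/4\rfloor\ge\beta k/(8\eps)$. By \eqref{F3} there is a constant $c_8$ with
\begin{equation}\label{eq:radlow}
 \PP[\ell\le\Rad K<\infty]\ge2\eps e^{-c_8k}.
\end{equation}
Let $M$ be a large constant, to be fixed below. We remove four events from the one in \eqref{eq:radlow}.

\emph{Event 1.} The cluster is finite and violates one of the two upper bounds in (T1). By \eqref{F2} and \eqref{F3}, this has probability at most $\eps e^{-Mk}$ if $c_7$ is large in terms of $M$.

\emph{Event 2.} The conclusion of Lemma~\ref{lem:bridges} fails. This has probability at most $Ce^{-ck/\eps}\le\eps e^{-Mk}$ if $\eps_0$ is small in terms of $M$.

\emph{Event 3.} Let $r:=\lfloor\kappa/\eps\rfloor$ with $\kappa\le\beta/8$, and let $n_0:=r\ell'/(14c_3)$. We call $o$ \emph{thin} if $\Rad K\ge\ell'$ and $|B(\ell')|\le n_0$. In this case $N_r(B(\ell'))\ge\ell'/(7r)$. By Lemma~\ref{lem:pack},
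\[
 \PP[o\text{ is thin}]\le\frac Cr\,e^{-\ell'/(14r)}\le\frac{C\eps}{\kappa}\,e^{-\beta k/(112\kappa)}\le\eps e^{-Mk},
\]
if $\kappa$ is small in terms of $M$ and $\eps_0\le\kappa$.

\emph{Event 4.} There are at least $\ell'$ bridges $\{y,y'\}$ of $K$ such that $y\in B(\ell)$ lies on the side of $o$, and $y'$ becomes thin when the bridge is closed. Fix $y$ and $y'$. We close the edge, at the cost of a factor $p/(1-p)$, and condition on the cluster of $y'$. The connection from $o$ to $y$ avoids this cluster, so its conditional probability is at most $\PP[y\in B(\ell)]$. By \eqref{F4}, the expected number of such bridges is at most $C\,\EE|B(\ell)|\,\eps e^{-Mk}\le Ce^{(C-M)k}$. By Markov's inequality, the event has probability at most $C\eps e^{(C-M)k}$, where $C$ does not depend on $M$.

We fix $M$ so large that the four probabilities sum to at most $\eps e^{-c_8k}$. On the remaining part of the event in \eqref{eq:radlow}, choose $x$ with $d(o,x)=\ell$. Let $e_1,\dots,e_h$, with $h\ge4\ell'$, be the successive bridges separating $x$ from $o$. The side of $e_{\ell'+1}$ which contains $o$ includes $B(\ell')$, so it has more than $n_0$ vertices. The side of $e_{2\ell'}$ which contains $x$ also has more than $n_0$ vertices. Otherwise $e_{2\ell'},\dots,e_{3\ell'}$ would realise Event~4.

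Let $\varphi(y)$ be the number of bridges among $e_{\ell'+1},\dots,e_{2\ell'}$ which separate $y$ from $o$. Then $\varphi$ has Dirichlet form $\ell'$, and it takes the values $0$ and $\ell'$ on the two sides just considered. For any $w$, the function $f:=\varphi-\varphi(w)$ therefore satisfies $\sum_yf(y)^2\ge n_0\ell'^{\,2}/4$. Since $n_0\ge ck\eps^{-2}$ and $4/(n_0\ell')\le C\eps^3k^{-2}$, the cluster is a $k$-trap after enlarging $c_7$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:return}]
Let $k:=\eps t^{1/3}\ge1$. A \emph{hanging trap} is a $k$-trap which is the finite side of a bridge in an infinite cluster.

We first estimate the probability of attaching a finite set $\Gamma$ to infinity. For $w\in\Gamma$, let $h(w)$ be the sum of $\PP[x\leftrightarrow\infty\text{ off }\Gamma]$ over the $G$-neighbours $x\notin\Gamma$ of $w$. Let $h:=0$ off $\Gamma$. We split a ray at its last visit to $\Gamma$ and apply the BK inequality. This gives $\theta\le(Th)(y)$ for all $y\in\Gamma$. Since $h\le D\theta$,
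\[
 \theta^2|\Gamma|\le\|T\|^2\|h\|_2^2\le\|T\|^2D\theta\|h\|_1 ,
\]
so that $\|h\|_1\ge c\theta|\Gamma|$. The probability that a $k$-trap $\Gamma\ni o$ is a hanging trap equals $\PP[K=\Gamma]\,\frac{p}{1-p}\,\|h\|_1$. By (T1) and Lemma~\ref{lem:trap},
\begin{equation}\label{eq:hang}
 \EE\,\big|\{\text{hanging traps containing }o\}\big|\ge c\,\theta\,k\,\eps^{-1}e^{-Ck}.
\end{equation}

Let $U$ be a hanging trap. We apply (T2) with the endpoint $w\in U$ of its bridge. It shows that the Markov operator of the walk killed on leaving $U$ has an eigenvalue of size at least $1-c_7\eps^3k^{-2}\ge1/2$. Taking the trace of its $2t$-th power, we obtain
\begin{equation}\label{eq:trace}
 \sum_{x\in U}P_x[X_{2t}=x]\ge(1-c_7\eps^3k^{-2})^{2t}\ge e^{-4c_7k}.
\end{equation}

The bridges of the hanging traps containing a vertex $x$ separate $x$ from infinity, so they lie at different distances from $x$. By (T1), there are at most $Ck/\eps$ of them. For each hanging trap $U\ni x$, let $x$ send the mass $P_x[X_{2t}=x]/|U|$ to every vertex of $U$. The expected mass sent by $o$ is at most $Ck\eps^{-1}\theta R_t$. By \eqref{eq:hang}, \eqref{eq:trace} and (T1), the expected mass received by $o$ is at least $c\,\theta\eps e^{-Ck}$. The mass-transport principle gives $R_t\ge c\eps^2k^{-1}e^{-Ck}$, which is the claim.
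\end{proof}

We finally turn to the speed. Let $\PP^*$ be the joint law of the labelled configuration and the walk, where $\PP_\infty$ is biased by $\deg(o)$. Its density with respect to the unbiased law lies between $1/D$ and $D$. Under $\PP^*$, the environment seen from the walker is stationary \cite[Sect.~4]{AL}.

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
\emph{Lower bound.} By Lemma~\ref{lem:island}, we can fix a constant $q$ with $\PP^*[o\in A_q]\le1/2$. For $\ell\in\N$, let $\deg(x)\,u(x)$ be the expected number of visits to $x$ before the walk leaves $B(\ell)$. We estimate the level sets of $u$, as is done in \cite{DR} for edge isoperimetry.

The bilinear Dirichlet form satisfies $\cE(u,\varphi)=\varphi(o)$ for all $\varphi$ supported in $B(\ell)$. For $s>0$ this gives $\cE(u\wedge s)\le\cE(u,u\wedge s)\le s$. Lemma~\ref{lem:hardy} implies
\[
 \big|\{x\notin A_q:u(x)\ge s\}\big|\le C\eps^{-3}/s .
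\]
So the $i$-th largest value of $u$ on the oceans is at most $C\eps^{-3}/i$. Consequently, the expected time spent in the oceans before leaving $B(\ell)$ is at most $C\eps^{-3}(1+\log|B(\ell)|)$.

By stationarity, the walk spends on average at least half of its first $t$ steps in the oceans. Jensen's inequality and \eqref{F4} therefore give
\[
 \frac t2\le C\eps^{-3}\big(1+\log(\ell/\eps)+\eps\ell\big)+t\,\PP^*\Big[\max_{s\le t}d(o,X_s)>\ell\Big].
\]
We take $\ell=\lfloor\gamma\eps^2t\rfloor$ with a small constant $\gamma>0$. For large $t$, the first term on the right is at most $t/4$, so the probability is at least $1/4$. Since $\max_{s\le t}d(o,X_s)/t\to v$ almost surely, we conclude that $v\ge\gamma\eps^2$.

\emph{Upper bound.} Let $H$ be the subgraph of $K$ induced by the vertices at which two edge-disjoint rays start. By the BK inequality, $\PP^*[o\in H]\le D\theta^2/\theta\le C\eps$.

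By Menger's theorem, a vertex is outside $H$ if and only if it lies in the finite side of a bridge. Any two finite sides are nested or disjoint. Since $\Phi^*(K)>0$, each of them is contained in a maximal one. Thus $H$ is connected, and $K$ arises from $H$ by attaching finite graphs along bridges. In particular, distances in $H$ agree with those in $K$, and the steps of $X$ along edges of $H$ form a simple random walk $(Y_n)_{n\in\N_0}$ on $H$.

By \eqref{F4} and the Borel--Cantelli lemma, there is a constant $c_9$ such that almost surely $|B(\ell)|\le e^{c_9\eps\ell}$ for all large $\ell$. The Varopoulos--Carne bound \cite[Chap.~13]{LP} states that $P_o[Y_n=x]\le2\sqrt D\exp(-d(Y_0,x)^2/(2n))$. Hence, with a finite constant $C_K$ depending on the cluster,
\[
 P_o\big[d(Y_0,Y_n)\ge4c_9\eps n\big]\le C_K\sum_{\ell\ge4c_9\eps n}e^{c_9\eps\ell-\ell^2/(2n)}\le C_K\sum_{\ell\ge4c_9\eps n}e^{-c_9\eps\ell}.
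\]
This is summable in $n$, so $\limsup_nd(o,Y_n)/n\le4c_9\eps$ almost surely.

By the ergodic theorem, the fraction of steps of $X$ along edges of $H$ converges almost surely to a limit $\sigma$ with $\EE^*\sigma\le\PP^*[o\in H]\le C\eps$. Evaluating the speed along the infinitely many times at which $X_t\in H$ gives $v\le4c_9\eps\sigma$. Taking expectations, we obtain $v\le C\eps^2$.
\end{proof}

\appendix
\section{On $q$-islands and $q$-oceans}

The arguments in this appendix are those of \cite[Sect.~3]{V} and \cite{MS}, transferred from boundary edges to cut cells. They rest on one observation. If a cell is cut by $S\cup S'$ or by $S\cap S'$, then it is cut by $S$ or by $S'$. If it is cut by both $S\cup S'$ and $S\cap S'$, then it is cut by both $S$ and $S'$. Since $m$ is additive, all finite sets $S,S'\subset K$ satisfy
\begin{equation}\label{eq:super}
 \Delta_q(S\cup S')+\Delta_q(S\cap S')\ge\Delta_qS+\Delta_qS'.
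\end{equation}

\begin{lemma}\label{lem:app}
Let $|K|=\infty$ and $q>0$.
\begin{enumerate}[\upshape(i)]
\item A finite union of $q$-cores is a $q$-core.
\item Every vertex of $A_q$ lies in a finite linked set $S$ with $\Delta_qS>0$.
\item For every finite $S\subset K$, the number of cells which are cut by $S$ and disjoint from $A_q$ is at least $q\,m(S\setminus A_q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $U$ is a core and $S$ is finite, then \eqref{eq:super} gives $\Delta_q(S\cup U)\ge\Delta_qS$, with strict inequality unless $U\subseteq S$. For two cores $U,U'$ and $S\subsetneq U\cup U'$ we thus have $\Delta_qS\le\Delta_q(S\cup U)\le\Delta_q(U\cup U')$, and at least one of the two inequalities is strict.

(ii) Let $U$ be a core containing $x$, and let $S$ be the maximal linked subset of $U$ containing $x$. No cell meets both $S$ and $U\setminus S$. Hence $\Delta_qS=\Delta_qU-\Delta_q(U\setminus S)>0$.

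(iii) By (i), there is a core $U$, possibly empty, which contains $S^+\cap A_q$. Among the subsets of $S\cup U$ which maximise $\Delta_q$, choose one, $U'$, that is minimal under inclusion. Then $U'$ is a core, so $U'\subseteq(S\cup U)\cap A_q=U$. Therefore $\Delta_q(S\cup U)\le\Delta_qU'\le\Delta_qU$, that is,
\[
 q\,m(S\setminus A_q)=q\,m(S\setminus U)\le b(S\cup U)-b(U).
\]
A cell which is cut by $S\cup U$ but not by $U$ is disjoint from $U$ and cut by $S$. Its vertices lie in $S^+\setminus U$, so it is disjoint from $A_q$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} Aldous, D. and Lyons, R. Processes on unimodular random networks. \emph{Electron. J. Probab.} \textbf{12} (2007), 1454--1508.

\bibitem{BLS} Benjamini, I., Lyons, R. and Schramm, O. Percolation perturbations in potential theory and random walks. In: \emph{Random walks and discrete potential theory}, Cambridge University Press, 1999, 56--84.

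\bibitem{CP} Chen, D. and Peres, Y. Anchored expansion, percolation and speed. With an appendix by G.~Pete. \emph{Ann. Probab.} \textbf{32} (2004), 2978--2995.

\bibitem{DR} Delmotte, T. and Rau, C. Exit time for anchored expansion. arXiv:0903.3892.

\bibitem{DLRSV} Diskin, S., Lichev, L., Radhakrishnan, R.~R., Sudakov, B. and Verhoeven, L. Anchored isoperimetry in percolation. arXiv:2610.38941.

\bibitem{DT} Duminil-Copin, H. and Tassion, V. A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. \emph{Comm. Math. Phys.} \textbf{343} (2016), 725--745.

\bibitem{GHL} Gu, C., Hutchcroft, T. and Li, X. Diffusivity and metric exponents for slightly supercritical percolation in high dimensions. arXiv:2611.30115.

\bibitem{HH} Hermon, J. and Hutchcroft, T. Supercritical percolation on nonamenable graphs: isoperimetry, analyticity, and exponential decay of the cluster size distribution. \emph{Invent. Math.} \textbf{224} (2021), 445--486.

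\bibitem{HMT} Heydenreich, M., M\"uller, P. and Terveer, S. Return probability on Bienaym\'e--Galton--Watson trees and spectral asymptotics of sparse Erd\H{o}s--R\'enyi random graphs. arXiv:2603.00344.

\bibitem{H0} Hutchcroft, T. The $L^2$ boundedness condition in nonamenable percolation. \emph{Electron. J. Probab.} \textbf{25} (2020).

\bibitem{H1} Hutchcroft, T. Slightly supercritical percolation on nonamenable graphs I: the distribution of finite clusters. arXiv:2002.02916.

\bibitem{H2} Hutchcroft, T. Slightly supercritical percolation on nonamenable graphs II: growth and isoperimetry of infinite clusters. \emph{Probab. Theory Relat. Fields} \textbf{188} (2024), 549--582. arXiv:2207.00701.

\bibitem{KN} Kozma, G. and Nachmias, A. The Alexander--Orbach conjecture holds in high dimensions. \emph{Invent. Math.} \textbf{178} (2009), 635--654.

\bibitem{LPP} Lyons, R., Pemantle, R. and Peres, Y. Ergodic theory on Galton--Watson trees: speed of random walk and dimension of harmonic measure. \emph{Ergodic Theory Dynam. Systems} \textbf{15} (1995), 593--619.

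\bibitem{LP} Lyons, R. and Peres, Y. \emph{Probability on trees and networks}. Cambridge University Press, 2016.

\bibitem{LS} Lyons, R. and Schramm, O. Indistinguishability of percolation clusters. \emph{Ann. Probab.} \textbf{27} (1999), 1809--1836.

\bibitem{MS} M\"uller, P. and Stern, J. On the return probability of the simple random walk on Galton--Watson trees. arXiv preprint, 2024.

\bibitem{OAI} OpenAI. Nonuniqueness of percolation on nonamenable quasi-transitive graphs. Preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{V} Vir\'ag, B. Anchored expansion and random walk. \emph{Geom. Funct. Anal.} \textbf{10} (2000), 1588--1605.
\end{thebibliography}

\end{document}
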